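\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}

\title{Information-theoretic limits for high-dimensional time series\\ with an arbitrary transition matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bayesian linear regression on covariates generated by a vector autoregression, with a number of features proportional to the number of samples. Tieplova, Lahiry and Barbier proved a replica formula for the mutual information when the transition matrix is diagonal, and conjectured the minimum mean-square error (MMSE). We prove a replica formula for every stable transition matrix, assuming only that the responses have bounded variance. The prior and the innovations need only two moments. For Gaussian innovations we also determine the MMSE matrix away from first-order phase transitions, which proves the conjecture. The formula is deduced from one for Gaussian designs with arbitrarily dependent entries, under a covariance condition of optimal order. The same method proves the replica conjecture for right-rotationally invariant designs at every noise level.
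\end{abstract}

\section{Introduction}

Covariates recorded over time are usually correlated both with their own past and with each other. The stochastic regression model, in which they follow a vector autoregression, is a standard description of such data \cite{basu}. When the signal is dense and the number of features $p$ is comparable to the number of samples $N$, the best possible performance is described by the mutual information and the minimum mean-square error (MMSE).

Tieplova, Lahiry and Barbier \cite{TLB} computed the limiting mutual information for diagonal transition matrices. The features are then independent of each other, so only the temporal dependence is present. They left the MMSE on the signal as a conjecture. In this article we remove the structural assumption on the transition matrix and prove the conjecture.

\subsection{Setting}

Let $A=A_p$ be a real deterministic $p\times p$ matrix with spectral radius less than one. Let $(x_n)_{n\in\mathbb Z}$ be the stationary solution of
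\begin{equation}\label{var}
x_{n+1}=Ax_n+\xi_n ,
\end{equation}
where the entries of the innovations $\xi_n$ are i.i.d.\ from a fixed law with mean $0$ and variance $1$. The design $X\in\mathbb R^{N\times p}$ has rows $x_1^\top/\sqrt p,\dots,x_N^\top/\sqrt p$, and $N/p\to c\in(0,\infty)$. We observe $X$ and
\begin{equation}\label{model}
Y=\sqrt t\,X\beta+Z,\qquad Z\sim\mathcal N(0,I_N).
\end{equation}
Here $t=\sigma^{-2}>0$ is the inverse noise variance, and $X,\beta,Z$ are independent. The entries of $\beta$ are i.i.d.\ from a fixed prior $P_0$ with variance $\rho\in(0,\infty)$. Translating $P_0$ changes neither the information nor the errors, so we take it centered.

The stationary covariance and the spectral density of \eqref{var} are
\[
\Gamma=\sum_{k\ge0}A^k(A^k)^\top=I+A\Gamma A^\top,\qquad
f(\theta)=(I-e^{i\theta}A)^{-1}\big((I-e^{i\theta}A)^{-1}\big)^*.
\]
They satisfy $\Gamma=\frac1\pi\int_0^\pi\re f\,d\theta$. Our only assumption on $A$ is
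\begin{equation}\label{H}
\Tr\Gamma=O(p).\tag{H}
\end{equation}
Since $\ex Y_n^2=1+t\rho\Tr\Gamma/p$, this says that the responses have bounded variance. The matrix $A$ need not be normal, its norm may diverge, and its eigenvalues may approach the unit circle. Two cases lead to single-letter formulas.

\textit{Case 1: diagonal $A$.} This is the model of \cite{TLB}. There the innovations are Gaussian, the prior has compact support, and the eigenvalues stay away from $\pm1$.

\textit{Case 2: uniformly distributed eigenvectors.} If the innovations are Gaussian and $A$ is conjugated by a Haar orthogonal matrix, then $X$ is \emph{right-rotationally invariant}: $XO$ has the law of $X$ for each orthogonal $O$. We treat general designs with this invariance.

\subsection{Related literature}

For i.i.d.\ designs the replica formula goes back to Tanaka \cite{tanaka} and was proved in \cite{RP,BMDK,BKMMZ}. For Case 1 with finitely many distinct eigenvalues, Lahiry and Tieplova \cite{LT} recently proved the MMSE conjecture of \cite{TLB} for a Gaussian prior, where the posterior mean is a ridge estimator. \c{C}akmak et al.\ \cite{cakmak} constructed a message-passing algorithm for block models of this type and showed that it is Bayes-optimal in a suitable regime, conditionally on the replica prediction.

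For right-rotationally invariant designs the formula was predicted in \cite{TUK,TCVS}. It was proved in \cite{BMMK} for certain products with an i.i.d.\ Gaussian factor. Li, Fan, Sen and Wu \cite{LFSW} proved it for general spectra under a high-temperature condition, and they record the unrestricted statement as a conjecture. An all-temperature formula for orthogonally invariant Ising spin glasses, which have no planted signal, appears in \cite{OAI}; we do not use it.

Our interpolation is a variant of the adaptive interpolation method \cite{BM} and of the Hamilton--Jacobi approach \cite{Mou20}. The idea of obtaining overlap concentration from the second-order condition at an extremum is taken from Mourrat \cite{Mou21}. Relations between the measurement MMSE and the MMSE were obtained by integration by parts in \cite{BMDK,TLB}. Our covariance condition is related to intrinsic freeness \cite{BBvH} and to the mean-field condition of \cite{BasMuk}, which is also exploited through a covering argument.

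Four further ingredients are needed here. The first is an overlap bound that holds simultaneously for $e^{o(p)}$ overlaps, which lets us use a $p\times p$ order parameter. The second is the inequality $f\preceq4\Gamma^2$. The third is a path of spectra along which the rotationally invariant problem is concave. The fourth is a lemma that passes from the prediction error to the estimation error.

\subsection{Notations and outline of the paper}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, $\|\cdot\|_1$ for the trace norm, and $\langle B,B'\rangle=\Tr B^\top B'$. The positive semidefinite order is $\preceq$, and $\cM$ is the set of symmetric $p\times p$ matrices with $0\preceq E\preceq\rho I$. The $Np\times Np$ covariance matrix of the entries of $X$ is $\Cov(X)$. Constants $C$ do not depend on $p$.

Section~\ref{sec:main} states the results and Section~\ref{sec:proofs} proves them. Appendix~\ref{apx:conc} contains a concentration estimate, and Appendix~\ref{apx:univ} treats non-Gaussian innovations.

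\section{Main results}\label{sec:main}

For a deterministic $p\times p$ matrix $R\succeq0$, consider the channel $Y_R=R^{1/2}\beta+Z'$ with standard Gaussian noise, and put
\[
J(R)=I(\beta;Y_R),\qquad M(R)=\ex\Cov(\beta\,|\,Y_R).
\]
The same quantities for one coordinate are denoted by $I_0(r)$ and $m_0(r)$.

\subsection{Mutual information}

Let $i_p=i_p(t)=\frac1pI(\beta;Y|X)$ and $s_E(\theta)=\frac1p\Tr f(\theta)E$. The replica symmetric potential is
\[
i_{\rm RS}(R,E)=\frac c{2\pi}\int_0^\pi\ln\big(1+ts_E(\theta)\big)\,d\theta-\frac1{2p}\Tr RE+\frac1pJ(R).
\]

\begin{theorem}[Replica formula for an arbitrary transition matrix]\label{th:var}
For the model \eqref{var}--\eqref{model}, under \eqref{H},
\begin{equation}\label{main}
i_p=\min_{R\succeq0}\max_{E\in\cM}i_{\rm RS}(R,E)+o(1).
\end{equation}
\end{theorem}

\begin{remark}
The order parameter can be taken to be one scalar function of the frequency. The min-max in \eqref{main} equals
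\begin{equation}\label{qform}
\min_{q:[0,\pi]\to(0,1]}\Big\{\frac1pJ(R_q)+\frac c{2\pi}\int_0^\pi(q-1-\ln q)\,d\theta\Big\},\qquad
R_q=\frac{ct}\pi\int_0^\pi q\,\re f\,d\theta .
\end{equation}
For general $A$, the term $J(R_q)$ is the information of a deterministic $p$-dimensional channel. It splits into low-dimensional terms when $A$ is diagonal or has small diagonal blocks.
\end{remark}

\paragraph{General Gaussian designs}
We deduce Theorem~\ref{th:var} from a result that requires no stationarity.

\begin{theorem}[Replica formula with dependent Gaussian entries]\label{th:gauss}
In \eqref{model}, let $X$ be any centered Gaussian matrix with
\[
N=O(p),\qquad \ex\|X\|_F^2=O(p),\qquad \|\Cov(X)\|_F^2=o(p).
\]
Put $\cS(E)=\ex[XEX^\top]$. Then
\[
i_p=\frac1p\min_{R\succeq0}\max_{E\in\cM}\Big\{\frac12\ln\det\big(I+t\cS(E)\big)-\frac12\Tr RE+J(R)\Big\}+o(1).
\]
\end{theorem}

\begin{remark}
Given the second condition, the third holds whenever $\|\Cov(X)\|\to0$. It cannot be relaxed to $\|\Cov(X)\|_F^2\le\epsilon p$ for any $\epsilon>0$. Indeed, let $P_0=\mathcal N(0,1)$ and let $X$ be block diagonal, with $w\times w$ blocks of i.i.d.\ $\mathcal N(0,1/w)$ entries. Then $\|\Cov(X)\|_F^2=p/w$ and $i_p=\frac t2-(\frac12+\frac1{4w})t^2+O(t^3)$. By \eqref{Pform} below, the formula gives $\frac12\min_q\{\ln(1+tq)+q-1-\ln q\}=\frac t2-\frac12t^2+O(t^3)$. Neither value depends on $p$.
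\end{remark}

\paragraph{Rotationally invariant designs}
For a probability measure $\mu$ on $[0,\infty)$ with finite mean, set $L_\mu(0)=0$ and
\begin{equation}\label{Lmu}
L_\mu(m)=\frac12\sup_{\gamma>0}\Big\{\int\ln\big(m(\gamma+x)\big)\,\mu(dx)+1-\gamma m\Big\},\qquad m>0.
\end{equation}
For $m\le\int x^{-1}\mu(dx)$ this equals $\frac12\int_0^m\mathcal R_\mu(-z)\,dz$, where $\mathcal R_\mu$ is the R-transform of $\mu$.

\begin{theorem}[Replica formula under rotational invariance]\label{th:rot}
In \eqref{model}, let $X$ be right-rotationally invariant with $\ex\|X\|_F^2=O(p)$. Assume that the empirical spectral law of $X^\top X$ converges weakly, in probability, to a deterministic law $\mu$. Then for every $t>0$,
\begin{equation}\label{rot}
\lim_{p\to\infty}i_p=\min_{r\ge0}\max_{0\le m\le\rho}\Big\{L_\mu(tm)-\frac{rm}2+I_0(r)\Big\}.
\end{equation}
This is also the least value of the expression in braces over the solutions of $m=m_0(r)$, $r=t\mathcal R_\mu(-tm)$.
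\end{theorem}

The last form is the one conjectured in \cite{BMMK,LFSW}.

\paragraph{The diagonal case}
Put $\delta(\theta,\lambda)=(1-2\lambda\cos\theta+\lambda^2)^{-1}$. For a law $\eta$ and functions $r,m$ on $(-1,1)$, the potential of \cite{TLB} is
\[
i_{\rm RS}[r,m]=\frac c{2\pi}\int_0^\pi\ln\Big(1+t\int\delta(\theta,\cdot)\,m\,d\eta\Big)d\theta-\frac12\int rm\,d\eta+\int I_0(r)\,d\eta .
\]
Let $\mathcal C$ be the set of its critical points, that is, of the solutions of
\[
m(\lambda)=m_0(r(\lambda)),\qquad
r(\lambda)=\frac{ct}\pi\int_0^\pi\frac{\delta(\theta,\lambda)\,d\theta}{1+t\int\delta(\theta,\cdot)\,m\,d\eta}.
\]

\begin{corollary}\label{cor:diag}
Let $A=\operatorname{diag}(\lambda_1,\dots,\lambda_p)$ with $|\lambda_j|<1$ and $\sum_j(1-\lambda_j^2)^{-1}=O(p)$. If the empirical law of the $\lambda_j$ converges weakly to $\eta$, then $\lim i_p=\min_{\mathcal C}i_{\rm RS}[r,m]$.
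\end{corollary}

\subsection{Minimum mean-square errors}

Let $E_p=\ex\Cov(\beta\,|\,X,Y)$ and $\mathrm{mmse}_p=\frac1p\Tr E_p$. The functions $i_p(\cdot)$ are concave, uniformly Lipschitz, and vanish at $0$. They therefore converge along subsequences, and each limit is differentiable outside a countable set. The next theorem applies along any such subsequence.

\begin{theorem}[MMSE matrix]\label{th:mmse}
Consider either Theorem~\ref{th:var} with Gaussian innovations, or Theorem~\ref{th:rot} with $\mu\neq\delta_0$. Suppose that $i_p\to i$ pointwise and that $i$ is differentiable at $t>0$. In the first case, let $R_p$ attain the minimum in \eqref{main} up to $o(1)$. In the second, let $R_p=rI$, where $r$ is a minimizer in \eqref{rot}. Then
\[
\frac1p\big\|E_p-M(R_p)\big\|_1\longrightarrow0 .
\]
\end{theorem}

\begin{corollary}[The MMSE conjectures]\label{cor:mmse}
(a) In Corollary~\ref{cor:diag}, let the innovations be Gaussian. The minimizer $(\tilde r,\tilde m)$ of $i_{\rm RS}$ on $\mathcal C$ is unique for all but countably many $t$. Whenever it is unique,
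\[
\frac1p\sum_{j=1}^p\big|(E_p)_{jj}-\tilde m(\lambda_j)\big|\to0
\qquad\text{and}\qquad \mathrm{mmse}_p\to\int\tilde m\,d\eta .
\]
(b) In Theorem~\ref{th:rot}, let $\mu\ne\delta_0$. The minimizer $\tilde r$ is unique for all but countably many $t$. Whenever it is unique, $\mathrm{mmse}_p\to m_0(\tilde r)$.
\end{corollary}

Part (a) contains both the block MMSE conjecture of \cite{TLB} and its version for a general eigenvalue distribution.

\section{Proofs}\label{sec:proofs}

\subsection{Gaussian channels and the variational problem}

We use the following standard facts \cite{PV,RPD}. The channel $H\beta+Z$ has the same information and the same MMSE matrix as $Y_R$ with $R=H^\top H$. For any square-integrable input, $J$ is concave and $C^1$ with $\nabla J=M/2$, and $M$ is nonincreasing for $\preceq$. Comparison with the linear estimator gives $M(R)\preceq(\rho^{-1}I+R)^{-1}$. If $P_0$ has a fourth moment and $\Sigma=\Cov(\beta|Y_R)$, then
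\begin{equation}\label{second}
\frac{d^2}{dh^2}J(R+hK^\top K)\Big|_{h=0+}=-\frac12\ex\|K\Sigma K^\top\|_F^2 .
\end{equation}
The function $m_0$ is strictly decreasing, so $I_0$ is strictly concave. We abbreviate $J[H]=J(H^\top H)$.

\begin{lemma}[Continuity]\label{lem:cont}
For matrices $H,H'$ of the same size:

(i) $|J[H]-J[H']|\le\sqrt{2\rho p}\,\|H-H'\|_F$;

(ii) $|J[H]-J[H']|\le\sqrt{\rho k}\,\max(\|H\|_F,\|H'\|_F)$, where $k=\operatorname{rank}(H-H')$;

(iii) replacing $P_0$ by a centered law at Wasserstein-$2$ distance $\epsilon$ changes $J(R)$ by at most $\epsilon\sqrt{p\Tr R}$.
\end{lemma}

\begin{proof}
Let $a,b$ be random vectors in a fixed $n$-dimensional space and put $a_s=a+s(b-a)$. The gradient formula, applied to the input $(a,b)$, gives
\[
\tfrac d{ds}I(a_s;a_s+Z)=\ex\big[(a_s-\ex[a_s|a_s+Z])\cdot(b-a)\big].
\]
The first factor has mean square at most $n$, because $a_s+Z$ is an estimator of $a_s$. So the informations of $a$ and $b$ differ by at most $(n\,\ex\|a-b\|^2)^{1/2}$. This gives (i) with $n\le2p$ and (iii) with $n=p$.

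For (ii), let $\Pi$ project onto the range of $H-H'$. Then $(I-\Pi)H=(I-\Pi)H'$ and
\[
0\le J[H]-J[(I-\Pi)H]\le J[\Pi H]\le\tfrac k2\ln(1+\rho\|H\|_F^2/k)\le\sqrt{\rho k}\,\|H\|_F .
\]
The same holds for $H'$.
\end{proof}

Call a continuous concave function $L$ on $\cM$ \emph{admissible} if it has a positive semidefinite supergradient $\nabla L(E)$ at each point, bounded in $E$. For $R_0\succeq0$ put
\[
L^*(R)=\max_{E\in\cM}\{L(E)-\tfrac12\Tr RE\},\qquad \cF(L,R_0)=\inf_{R\succeq0}\{J(R_0+R)+L^*(R)\}.
\]
Take any $R_1\succeq0$, and let $M=M(R_1)$ and $R'=2\nabla L(M)$. Then $L^*(R')=L(M)-\frac12\Tr R'M$, so the concavity of $J$ gives
\begin{equation}\label{test}
\cF(L,R_0)\le J(R_0+R')+L^*(R')\le J(R_1)+\tfrac12\Tr(R_0-R_1)M+L(M).
\end{equation}
For $R_1=R_0+R$ the right side is at most $J(R_0+R)+L^*(R)$. Hence the infimum is attained, and it may be restricted to $R\in2\nabla L(\cM)$. Moreover, if $R$ attains $\cF(L,R_0)$ up to $\epsilon$ and $M=M(R_0+R)$, then \eqref{test} applied to another pair $(L',R_0')$ gives
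\begin{equation}\label{compare}
\cF(L',R_0')\le\cF(L,R_0)+\epsilon+\tfrac12\Tr(R_0'-R_0)M+L'(M)-L(M).
\end{equation}

Theorems~\ref{th:var}, \ref{th:gauss} and \ref{th:rot} correspond respectively to
\begin{equation}\label{three}
L_t(E)=\frac{cp}{2\pi}\int_0^\pi\ln(1+ts_E)\,d\theta,\qquad
L_t(E)=\frac12\ln\det(I+t\cS(E)),\qquad
L_t(E)=pL_\mu\Big(\frac tp\Tr E\Big).
\end{equation}
These are admissible, with gradients of trace $O(p)$; for the third, see Section~\ref{sec:rot}. In each case we prove the stronger statement
\begin{equation}\label{goal}
\ex J(R_0+tX^\top X)=\cF(L_t,R_0)+o(p)\quad\text{for all deterministic $R_0\succeq0$ with $\Tr R_0=O(p)$.}
\end{equation}
Since this holds along every sequence, the error is uniform over $\Tr R_0\le Cp$.

We have $\ln(1+x)=\min_{0<q\le1}\{qx+q-1-\ln q\}$ for $x\ge0$. For the first function in \eqref{three}, it follows that $L_t^*(R_q)\le\frac{cp}{2\pi}\int(q-1-\ln q)$. Equality holds when $q=(1+ts_E)^{-1}$ with $E\in\cM$, and then $R_q=2\nabla L_t(E)$. This proves \eqref{qform}, and also its version with $J(R_0+R_q)$. The same argument for the second function gives
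\begin{equation}\label{Pform}
\cF(L_t,R_0)=\min_{0\prec P\preceq I}\Big\{J\big(R_0+t\,\ex[X^\top PX]\big)+\tfrac12\Tr(P-I-\ln P)\Big\}.
\end{equation}

Call $P_0$ \emph{regular} if it is the convolution of a compactly supported law with a nondegenerate Gaussian. Regular laws are Wasserstein-$2$ dense among centered laws of variance $\rho$. By Lemma~\ref{lem:cont}(iii), it suffices to prove \eqref{goal} for regular priors.

Finally we record some derivatives. Suppose the data $\cD$ consist of the design, of $Y=X\beta+Z$, and of a side channel $Y_R$. Put
\[
\Sigma=\Cov(\beta|\cD),\qquad e=\beta-\ex[\beta|\cD],\qquad u=\ex[Z|\cD]=Z+Xe,
\]
and $\ell=\ln\int\exp(-\frac12\|X(\beta-\beta')+Z\|^2)\,\mathbb P(d\beta'|Y_R)$. View these as functions of $(X,Z)$, with $\beta$ and $Y_R$ fixed. Then
\begin{equation}\label{der}
\nabla_Z\ell=-u,\qquad
\nabla_X\ell=-ue^\top-X\Sigma=\ex[Z\beta^\top|\cD]-u\beta^\top,\qquad
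\frac{\partial e}{\partial Z}=-\Sigma X^\top .
\end{equation}
We will also use $\ex[e\beta^\top|\cD]=\Sigma$.

\subsection{Overlap concentration and interpolation}

In this subsection $P_0$ is regular. The design is either a Gaussian matrix with $\|\Cov(X)\|\le1$ or a Haar matrix in $SO(p)$. Let $H$ and $K$ be matrices with $p$ columns and $O(p)$ rows that are $C$-Lipschitz functions of the design in Frobenius norm. The data $\cD$ are the design and $H\beta+Z$. Set
\[
\Xi=K\Cov(\beta|\cD)K^\top,\qquad g(h)=\ex J(H^\top H+hK^\top K).
\]
For $\Lambda\ge1$, we call this model \emph{$\Lambda$-stable} if
\[
g(h)\ge g(0)+hg'(0)-\Lambda ph^2\qquad\text{for all }h\ge0 .
\]

\begin{lemma}[Uniform overlap concentration]\label{lem:overlap}
In a $\Lambda$-stable model, $\ex\|\Xi\|_F^2\le4\Lambda p$. If $1\le k\le p$ and $\mathcal B$ is a deterministic set of at most $e^k$ symmetric matrices of norm at most one, then
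\[
\ex\max_{B\in\mathcal B}|\Tr B(\Xi-\ex\Xi)|\le C\Lambda\,p^{3/4}k^{1/4}.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{second} and Fatou's lemma as $h\to0$. For the second, we may assume $0\preceq B\preceq I$, by taking positive and negative parts.

Fix $0<h\le1$. Let $j_B=j_B(\cD)$ be the information that a new observation $\sqrt h\,B^{1/2}K\beta+Z'$ carries about $\beta$ under the posterior law given $\cD$. For every value of $\cD$ we have $j_B\le\frac h2\Tr B\Xi$ and $j_I\le j_B+j_{I-B}$. Therefore
\[
0\le\tfrac h2\Tr B\Xi-j_B\le\tfrac h2\Tr\Xi-j_I .
\]
The right side does not depend on $B$. Its mean is $hg'(0)-g(h)+g(0)\le\Lambda ph^2$.

Let $F$ and $F_B$ be minus the log-density of the observations given the design, respectively without and with the new observation. Then $j_B=\ex[F_B-F|\cD]$ up to an additive constant. Lemma~\ref{lem:conc} gives $\|j_B-\ex j_B\|_{L^k}\le C\sqrt{kp}$, and hence $\ex\max_B|j_B-\ex j_B|\le C\sqrt{kp}$. The quantity to be bounded is thus at most $4\Lambda ph+C\sqrt{kp}/h$. Take $h=(k/p)^{1/4}$.
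\end{proof}

Now fix $T>0$. Let $(W_\tau)_{0\le\tau\le T}$ be a nondecreasing path of matrices depending on the design, with $W_0=0$. We assume that it is continuous and piecewise linear with deterministic break points, that $\ex\Tr\partial_\tau W_\tau\le Cp$, and that $\ex\|K\|_F^2\le Cp$. The model $(\tau,s,R)$ is the one with $H^\top H=R_0+R+W_\tau+sK^\top K$. For this model put
\[
G(\tau,s,R)=\ex J[H],\qquad E(\tau,s,R)=\ex M(H^\top H)=2\nabla_RG .
\]
Let $\cH_\tau$ be functions on $\cM$ with $|\cH_\tau|\le Cp$, jointly continuous in $(\tau,E)$ except at finitely many times. Assume that each $U_\tau=\int_\tau^T\cH_{\tau'}d\tau'$ is admissible.

\begin{lemma}[Interpolation]\label{lem:interp}
Suppose that for each fixed $\Lambda\ge1$ and $\tau\in(0,T)$, the right derivative of $G$ satisfies
\begin{equation}\label{HJ}
\big|\partial_\tau G-\cH_\tau(E(\tau,s,R))\big|\le Csp+o(p),
\end{equation}
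uniformly over the $\Lambda$-stable models with $0\le s\le1$ and $R\succeq0$, where $C$ does not depend on $\Lambda$ or $\tau$. Then
\[
\ex J(R_0+W_T)=\cF(U_0,R_0)+o(p).
\]
\end{lemma}

\begin{proof}
Choose $C_0>0$ with $0\le\partial_sG\le C_0p$. For large $\Lambda$, let $s_0=C_0/\Lambda$ and
\[
\psi(\tau)=\min_{R\succeq0,\ s\ge0}\big\{G(\tau,s,R)+U_\tau^*(R)+\Lambda p(s-s_0)^2\big\}.
\]
The argument for \eqref{test} applies to the concave function $G(\tau,s,\cdot)$, so the minimum is attained. The function $\psi$ is $Cp$-Lipschitz. Since $U_T^*=0$,
\begin{equation}\label{ends}
|\psi(0)-\cF(U_0,R_0)|\le C_0s_0p,\qquad|\psi(T)-\ex J(R_0+W_T)|\le C_0s_0p .
\end{equation}

Let $(R,s)$ be a minimizer at time $\tau$. The $s$-derivative of the objective is negative at $0$ and positive beyond $s_0$, so $0<s\le s_0$. Thus $\partial_sG=-2\Lambda p(s-s_0)$. Comparing $s$ with $s+h$ now shows that the model $(\tau,s,R)$ is $\Lambda$-stable.

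For $\tau'$ near $\tau$, put $E'=E(\tau',s,R)$ and use $(2\nabla U_{\tau'}(E'),s)$ as a competitor at time $\tau'$. As in \eqref{test},
\[
\psi(\tau')\le G(\tau',s,R)+U_{\tau'}(E')-\tfrac12\Tr RE'+\Lambda p(s-s_0)^2 .
\]
Since $U_\tau(E')-\frac12\Tr RE'\le U_\tau^*(R)$, we obtain
\[
\psi(\tau')-\psi(\tau)\le G(\tau',s,R)-G(\tau,s,R)-\int_\tau^{\tau'}\cH_y(E')\,dy .
\]
Let $\tau'\to\tau$ from both sides. For almost every $\tau$ this gives $\psi'(\tau)=\partial_\tau G-\cH_\tau(E(\tau,s,R))$. By \eqref{HJ} and dominated convergence, $|\psi(T)-\psi(0)|\le Cs_0p+o(p)$. Combine this with \eqref{ends} and let $\Lambda\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:gauss}: Gaussian designs}

\paragraph{Step 1: truncation}
Write $X=\sum_ag_aX_a$, with i.i.d.\ standard Gaussian $g_a$ and orthogonal matrices $X_a$ in the sense that $\langle X_a,X_b\rangle=0$ for $a\ne b$. The terms with $\|X_a\|_F>1$ satisfy $\sum\|X_a\|_F^2\le\|\Cov(X)\|_F^2=o(p)$. Note that $\ex[X^\top PX]=H^\top H$, where $H$ stacks the matrices $P^{1/2}X_a$. By \eqref{Pform} and Lemma~\ref{lem:cont}(i), deleting these terms changes both sides of \eqref{goal} by $o(p)$.

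Next let $\Pi$ and $\Pi'$ be the spectral projections of $\ex X^\top X$ and $\ex XX^\top$ on $[0,\kappa]$. Their coranks are at most $Cp/\kappa$. Replacing $X$ by $X\Pi$, and then by $\Pi'X\Pi$, changes both sides of \eqref{goal} by at most $Cp/\sqrt\kappa$. On the left this follows from Lemma~\ref{lem:cont}(ii). On the right, the first replacement is covered by the same lemma and \eqref{Pform}. For the second, Fischer's inequality with $S=t\cS(E)$ gives, uniformly on $\cM$,
\[
0\le\ln\det(I+S)-\ln\det(I+\Pi'S\Pi')\le\ln\det\big(I+(I-\Pi')S(I-\Pi')\big)\le Cp/\sqrt\kappa .
\]
We may therefore assume that $\|\Cov(X)\|\le1$ and that $\|\ex X^\top X\|$ and $\|\ex XX^\top\|$ are bounded.

We apply Lemma~\ref{lem:interp} with
\[
T=t,\qquad W_\tau=\tau X^\top X,\qquad K=\begin{pmatrix}I\\X\end{pmatrix},\qquad
\cH_\tau(E)=\tfrac12\Tr\cS(E)(I+\tau\cS(E))^{-1}.
\]
The map $x\mapsto x/(1+\tau x)$ is concave and increasing, so $U_\tau$ is admissible. Also $U_0=L_t$ and $|\cH_{\tau+s}-\cH_\tau|\le Csp$.

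Fix $\Lambda$, $\tau>0$ and a $\Lambda$-stable model. Absorb the factor $\sqrt{\tau+s}$ into $X$, and redefine $\cS$ and $K$ accordingly. The bounds of Lemma~\ref{lem:overlap} persist up to constants, and we are in the setting of \eqref{der}, with
\[
\Xi=\begin{pmatrix}\Sigma&\Sigma X^\top\\X\Sigma&X\Sigma X^\top\end{pmatrix}.
\]
Put $V=\ex[X\Sigma X^\top]$ and $S=\cS(\ex\Sigma)$. To obtain \eqref{HJ} it suffices to prove
\begin{equation}\label{dyson}
\Tr V=\Tr S(I+S)^{-1}+o(p).
\end{equation}

\paragraph{Step 2: matrix concentration}
Let $\tilde X$ be an independent copy of $X$, with expectation $\tilde\ex$. Define the linear map
\[
\Psi(B)=\tilde\ex[\mathsf XB\mathsf X],\qquad\mathsf X=\begin{pmatrix}0&\tilde X^\top\\\tilde X&0\end{pmatrix}.
\]
It is self-adjoint, preserves $\preceq$, and satisfies $\|\Psi(I)\|\le C$. Its Hilbert--Schmidt norm is $\|\Psi\|_{\rm HS}=2\|\Cov(X)\|_F=o(\sqrt p)$. We claim that $\Delta=\Psi(\Xi-\ex\Xi)$ satisfies
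\begin{equation}\label{Delta}
\ex\|\Delta\|_F^2=o(p).
\end{equation}

The matrix $\Xi$ is the conditional covariance of $w=(\beta,-Z)$, so $0\preceq\Xi\preceq\ex[ww^\top|\cD]$. Hence, for a constant $C_1$,
\[
-C_1I\preceq\Delta\preceq C_1I+\mathcal E,\qquad\mathcal E=\ex[\Psi(ww^\top-\ex ww^\top)\,|\,\cD].
\]
The entries of $w$ are independent and centered, with bounded fourth moments. So $\operatorname{Var}(w^\top Bw)\le C\|B\|_F^2$ for all $B$, which gives $\ex\|\mathcal E\|_F^2\le C\|\Psi\|_{\rm HS}^2=o(p)$.

Let $\bar\Delta$ be $\Delta$ with its eigenvalues capped at $C_1$. Monotonicity of eigenvalues gives $\|\Delta-\bar\Delta\|_F\le\|\mathcal E\|_F$. With $\mathcal B=\{\Psi(B):B=B^\top,\ \|B\|\le1\}$, we deduce
\[
\|\Delta\|_F^2\le2\langle\Delta,\bar\Delta\rangle+\|\mathcal E\|_F^2\le2C_1\sup_{B\in\mathcal B}\Tr B(\Xi-\ex\Xi)+\|\mathcal E\|_F^2 .
\]
The set $\mathcal B$ is bounded in operator norm. Its Gaussian width is at most $\sqrt{N+p}\,\|\Psi\|_{\rm HS}=o(p)$. By Sudakov's inequality \cite{Ver}, a set of Gaussian width $\omega$ contains an $a$-net of log-cardinality at most $C\omega^2/a^2$. So for fixed $\epsilon>0$, the set $\mathcal B$ contains an $\epsilon\sqrt p$-net in Frobenius norm with $e^{o(p)}$ points. The two bounds of Lemma~\ref{lem:overlap} show that the supremum has mean at most $o(p)+C\epsilon\sqrt\Lambda\,p$. This proves \eqref{Delta}.

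The symmetry $(X,Z)\mapsto(-X,-Z)$ preserves $\Sigma$, so $\ex[\Sigma X^\top]=0$. The two lower blocks of \eqref{Delta} therefore read
\begin{equation}\label{blocks}
\ex\|\cS(\Sigma)-S\|_F^2=o(p),\qquad\ex\big\|\tilde\ex[\tilde X\Sigma X^\top\tilde X]\big\|_F^2=o(p),
\end{equation}
where $\cS(\Sigma)=\tilde\ex[\tilde X\Sigma\tilde X^\top]$.

\paragraph{Step 3: integration by parts}
Let $P=(I+S)^{-1}$. We compute $-\ex[\ell\,Z^\top PX\beta]$ in two ways using \eqref{der}. Integration by parts in $Z$ gives $\ex[u^\top PX\beta]=\ex[Z^\top PX\ex[\beta|\cD]]$, and a second one turns this into $\Tr PV$. Integration by parts in $X$ then yields
\begin{equation}\label{ibp}
\Tr PV=\ex\big[(Z^\top P\tilde X\beta)(u^\top\tilde Xe)\big]+\ex\big\langle\tilde\ex[(Z^\top P\tilde X\beta)\tilde X],X\Sigma\big\rangle .
\end{equation}
The entries of $Z\beta^\top$ are uncorrelated with variance $\rho$. So each of the matrices
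\begin{equation}\label{small}
\tilde\ex[(Z^\top P\tilde X\beta)\tilde X]\qquad\text{and}\qquad\tilde\ex[\tilde X^\top Z\beta^\top\tilde X^\top]
\end{equation}
has mean squared Frobenius norm at most $\rho\|\Cov(X)\|_F^2=o(p)$. As $\ex\|\Xi\|_F^2=O(p)$, the last term of \eqref{ibp} is $o(p)$.

Integrate the other term by parts in $Z$, and then substitute $u=Z+Xe$. It becomes
\[
\ex[\beta^\top\tilde X^\top P(I-X\Sigma X^\top)\tilde Xe]-\ex[Z^\top\tilde X\Sigma X^\top P\tilde X\beta]-\ex[e^\top X^\top\tilde X\Sigma X^\top P\tilde X\beta].
\]
The middle expectation is $o(p)$ by \eqref{small}. In the other two we condition on $\cD$ and use \eqref{blocks} with the Cauchy--Schwarz inequality. They equal, respectively,
\[
\ex\Tr P(I-X\Sigma X^\top)\cS(\Sigma)=\Tr P(I-V)S+o(p),\qquad
\ex\Tr\big(\tilde\ex[\tilde X\Sigma X^\top\tilde X]\,\Sigma X^\top P\big)=o(p).
\]
Hence $\Tr PV(I+S)=\Tr PS+o(p)$, which is \eqref{dyson}. All the errors are uniform over stable models. Lemma~\ref{lem:interp} now gives \eqref{goal}.\hfill$\square$

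\subsection{Proof of Theorem~\ref{th:var}: an arbitrary transition matrix}\label{sec:var}

\begin{lemma}\label{lem:spec}
For every $\theta$, $\ \frac12(I+A^\top A)^{-1}\preceq f(\theta)\preceq4\Gamma^2$. If $\Pi$ is the spectral projection of $\Gamma$ on $[0,\kappa]$, then
\[
\sum_{k\ge1}k\|\Pi A^k\Gamma\Pi\|_F^2\le16\kappa^4p,\qquad\sum_{k\ge1}k\|\Pi A^k\|_F^2\le4\kappa^2p .
\]
\end{lemma}

\begin{proof}
The lower bound follows from $f^{-1}=(I-e^{i\theta}A)^*(I-e^{i\theta}A)\preceq2(I+A^\top A)$. For the upper bound, take $x\in\mathbb C^p$ and write $x=y-e^{-i\theta}A^\top y$, so that $x^*fx=\|y\|^2$. Since $I=\Gamma-A\Gamma A^\top$,
\[
\|y\|^2=y^*\Gamma y-(y-x)^*\Gamma(y-x)\le2\re y^*\Gamma x\le2\|y\|\,\|\Gamma x\|.
\]
Thus $x^*fx\le4\|\Gamma x\|^2$.

The block Hankel matrix $(\Pi A^{a+b+1}\Gamma\Pi)_{a,b\ge0}$ factors through $\mathbb R^p$, so it has rank at most $p$. It is a corner of the doubly infinite block Toeplitz matrix with symbol $\Pi f\Pi$, so its norm is at most $4\kappa^2$. Its squared Frobenius norm is the first sum. The second sum is bounded in the same way, using the symbol $\Pi(I-e^{i\theta}A)^{-1}$, whose norm is at most $2\kappa$.
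\end{proof}

By Appendix~\ref{apx:univ} we may take the innovations Gaussian. By \eqref{H}, $\Pi$ has corank at most $Cp/\kappa$. Replace $X$ by $X\Pi$ and $f$ by $\Pi f\Pi$. By Lemma~\ref{lem:cont}(ii) and \eqref{qform}, both sides of \eqref{goal} change by at most $Cp/\sqrt\kappa$. It is thus enough to treat the projected model for fixed $\kappa$. We have $\|\Cov(X\Pi)\|\le4\kappa^2/p$, so \eqref{goal} holds for $X\Pi$ with the second function in \eqref{three}.

It remains to compare that function with the first one. The matrix $\cS(E)$ is now the $N\times N$ Toeplitz matrix with the even symbol $s=s_{\Pi E\Pi}$. Its Fourier coefficients are $\hat s(k)=\frac1p\Tr\Pi A^{|k|}\Gamma\Pi E$. Lemma~\ref{lem:spec} gives $\sum_{k\in\mathbb Z}|k|\,\hat s(k)^2\le32\rho^2\kappa^4$ for all $E\in\cM$.

We use the argument of \cite{LS}. Let $\mathsf S$ be convolution by $\hat s$ on $\ell^2(\mathbb Z)$, let $\mathsf P$ project onto the coordinates $1,\dots,N$, and let $(v_n)$ be an orthonormal eigenbasis of $\cS(E)$. The spectral measure of $\mathsf S$ at $v_n$ has mean equal to the corresponding eigenvalue and variance $\|(I-\mathsf P)\mathsf Sv_n\|^2$. Taylor's formula, summed over $n$, gives
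\[
\Big|\ln\det(I+t\cS(E))-\frac N\pi\int_0^\pi\ln(1+ts)\,d\theta\Big|\le\frac{t^2}2\|(I-\mathsf P)\mathsf S\mathsf P\|_F^2\le\frac{t^2}2\sum_k|k|\,\hat s(k)^2=O(1).
\]
This is uniform on $\cM$, and $N/p\to c$. Hence \eqref{goal} follows.\hfill$\square$

\subsection{Proof of Theorem~\ref{th:rot}: rotationally invariant designs}\label{sec:rot}

The law of $X^\top X$ is that of $O^\top DO$, with $D=\operatorname{diag}(d_i)$ and $O$ an independent Haar matrix in $SO(p)$. So we may take $X=D^{1/2}O$. Dilating $\mu$ by $t$ turns $L_\mu(m)$ into $L_\mu(tm)$, so in Steps 1--3 we take $t=1$.

\paragraph{Step 1: the function $L_\mu$}
The optimal $\gamma=\gamma(m)\in[0,1/m]$ in \eqref{Lmu} solves $\int(\gamma+x)^{-1}\mu(dx)=m$ if $m<\int x^{-1}\mu(dx)$, and equals $0$ otherwise. By the envelope theorem and Jensen's inequality,
\begin{equation}\label{Lprime}
2L_\mu'(m)=\frac1m-\gamma(m)\in\Big[0,\int x\,\mu(dx)\Big].
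\end{equation}
When $\gamma(m)>0$, this is $\mathcal R_\mu(-m)$ by the definition of the R-transform.

Let $\mu^\tau$ be the image of $\mu$ under $x\mapsto\min(x,\tau)$. From \eqref{Lmu},
\begin{equation}\label{Ltrunc}
0\le L_\mu-L_{\mu^\tau}\le\frac1{2\tau}\int x\,\mu(dx).
\end{equation}
The function
\[
\chi_\tau(z)=\int\frac z{1-(\tau-x)z}\,\mu^\tau(dx),\qquad0\le z<1/\tau,
\]
is convex with $\chi_\tau'\ge1$. Let $\phi_\tau$ be its inverse, extended by the value $1/\tau$ beyond the range of $\chi_\tau$. Then $\phi_\tau$ is concave, nondecreasing and $1$-Lipschitz.

The optimal $\gamma$ for $L_{\mu^\tau}(m)$ satisfies $(\gamma+\tau)^{-1}=\phi_\tau(m)$. Also $L_{\mu^\tau}\to0$ as $\tau\to0$, by \eqref{Lprime}. The envelope theorem in $\tau$ therefore gives
\begin{equation}\label{Lint}
L_{\mu^T}(m)=\frac12\int_0^T\mu((\tau,\infty))\,\phi_\tau(m)\,d\tau .
\end{equation}
In particular, $L_\mu$ is concave.

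\paragraph{Step 2: a bounded deterministic spectrum}
Assume that $D\preceq TI$ is deterministic. In this step $\mu$ denotes its empirical spectral law. We apply Lemma~\ref{lem:interp} with
\[
W_\tau=O^\top\min(D,\tau)O,\qquad K=O,\qquad\cH_\tau(E)=\tfrac12|\cI|\,\phi_\tau(\Tr E/p),\qquad\cI=\{i:d_i>\tau\}.
\]
Along this path only the largest eigenvalues move, which is what makes $\cH_\tau$ concave. By \eqref{Lint}, $U_0(E)=pL_\mu(\Tr E/p)$.

Fix $\Lambda$, $\tau>0$ and a $\Lambda$-stable model. If $\cI$ is empty, both terms on the left of \eqref{HJ} vanish. Otherwise, rename $\min(d_i,\tau)$ as $d_i$, keeping the set $\cI$, and use \eqref{der} with $X=D^{1/2}O$. Put
\[
v=O\beta,\qquad\varepsilon=Oe,\qquad\Xi=O\Sigma O^\top,\qquad E_i=\ex\Xi_{ii},\qquad z=\frac1{|\cI|}\sum_{i\in\cI}E_i .
\]
Then $\partial_\tau G=\frac12|\cI|z$, and the linear estimator gives $z\le(\rho^{-1}+\tau)^{-1}$. Moreover $\ex[v_j\varepsilon_j]=E_j$, and integration by parts gives $\ex[v_ju_j]=\ex[Z_j\ex[v_j|\cD]]=\sqrt{d_j}E_j$.

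For $i\ne j$, let $\partial_{ij}$ be the derivative along the rotation $O\mapsto\exp(y(\mathbf e_i\mathbf e_j^\top-\mathbf e_j\mathbf e_i^\top))O$ at $y=0$. Invariance of the Haar measure gives $\ex\,\partial_{ij}(Z_iv_j\ell)=0$, and $\partial_{ij}v_j=-v_i$. Integrating $\ex[Z_iv_i\ell]$ by parts in $Z_i$, we obtain
\begin{equation}\label{ward}
\ex[v_iu_i]=-\ex[Z_iv_j\,\partial_{ij}\ell].
\end{equation}
By \eqref{der},
\[
-\partial_{ij}\ell=\sqrt{d_i}\,u_i\varepsilon_j-\sqrt{d_j}\,u_j\varepsilon_i+(d_i-d_j)\Xi_{ij},\qquad
\frac{\partial\varepsilon_k}{\partial Z_i}=-\sqrt{d_i}\,\Xi_{ik},\qquad u_k=Z_k+\sqrt{d_k}\,\varepsilon_k .
\]
Take $i\in\cI$, so that $d_i=\tau$. Integrate the first two resulting terms of \eqref{ward} by parts in $Z_i$ and divide by $\sqrt\tau$. This gives
\begin{equation}\label{ward2}
E_i=\ex\big[(1-\tau\Xi_{ii})v_j\varepsilon_j+\sqrt{d_j}\,\Xi_{ii}v_ju_j\big]-\ex\big[v_j\Xi_{ij}\big((\tau-d_j)\varepsilon_i+d_jZ_i/\sqrt\tau\big)\big].
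\end{equation}

Multiply \eqref{ward2} by $\pi_j=(1-(\tau-d_j)z)^{-1}\in[1,1+\rho\tau]$, and sum over $i\in\cI$ and $j\ne i$. The last term contributes at most
\[
C\,\ex\big[\|\Xi\|_F\|v\|(\|\varepsilon\|+\|Z\|)\big]=O(p^{3/2}).
\]
Adding the pairs $j=i$ to the other terms costs the same order. By Lemma~\ref{lem:overlap}, $\sum_{i\in\cI}\Xi_{ii}=|\cI|z+o(p)$ in $L^1$. This also holds in $L^2$, because $\Tr\Xi\le\ex[\|\beta\|^2|\cD]$ is $O(p)$ in $L^4$. The sums over $j$ are $O(p)$ in $L^2$. We conclude that
\[
|\cI|\sum_j\pi_jz=|\cI|\sum_j\pi_j(1-\tau z+d_jz)E_j+o(p^2).
\]
In other words, $|\cI|\,(\chi_\tau(z)-\frac1p\sum_jE_j)=o(p)$. Since $\phi_\tau$ is $1$-Lipschitz, \eqref{HJ} follows, and so does \eqref{goal}.

\paragraph{Step 3: a general spectrum}
If $\Tr D\le Cp$, capping $D$ at level $T$ changes the two sides of \eqref{goal} by at most $Cp/\sqrt T$. This follows from Lemma~\ref{lem:cont}(ii) and \eqref{Ltrunc}. So Step 2 extends to such $D$, uniformly.

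Restricting \eqref{Lmu} to $\epsilon\le\gamma\le1/m$ costs at most $\epsilon m/2$. Together with \eqref{Lprime}, this shows that $L_{\mu_p}\to L_\mu$ locally uniformly whenever $\mu_p\to\mu$ weakly with bounded means.

For random $D$ we condition on $D$. The variables $\Tr D/p$ are tight, and $J(R_0+X^\top X)/p$ is bounded in $L^2$ by Lemma~\ref{lem:cont}(ii) with $H'=0$. This gives \eqref{goal}. The gradient of $L_t$ is a multiple of $I$, so for $R_0=0$ we may restrict to $R=rI$. This proves \eqref{rot}.

\paragraph{Step 4: critical points}
If $r$ is a minimizer, then \eqref{test} with $R_0=0$ and $R_1=rI$ is an equality. Strict concavity of $I_0$ forces $r=2tL_\mu'(tm)$, where $m=m_0(r)$. Conversely, at any solution of these two equations, $m$ attains the inner maximum in \eqref{rot} by concavity. Since $rm_0(r)<1$, the number $\gamma=(1/m-r)/t$ is positive. By \eqref{Lprime}, the equation $r=2tL'_\mu(tm)$ is thus equivalent to $r=t\mathcal R_\mu(-tm)$.\hfill$\square$

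\subsection{Proof of Theorem~\ref{th:mmse}: the MMSE matrix}

The matrix $E_p$ is twice the gradient of the left side of \eqref{goal} at the boundary point $R_0=0$, where concavity gives only one inequality. The next lemma supplies the other.

Let $\cD=(X,Y)$, and let $\cD'$ contain in addition a side channel $Y_R$, with any deterministic $R$. Write $\dd[\zeta]=\ex[\zeta|\cD']-\ex[\zeta|\cD]$. This is an orthogonal projection in $L^2$.

\begin{lemma}[From prediction to estimation]\label{lem:pred}
For the designs of Theorem~\ref{th:mmse}, if $\ex\|X\dd[\beta]\|^2=o(p)$, then $\ex\|\dd[\beta]\|^2=o(p)$.
\end{lemma}

\begin{proof}
Absorb $\sqrt t$ into $X$. Then $\dd[Z]=-X\dd[\beta]$, so $\ex\|\dd[Z]\|^2=o(p)$. The law of large numbers gives $\|\beta\|^2/p\to\rho$ in $L^1$. Hence $b=\beta\,\mathbf 1\{\|\beta\|^2\le2\rho p\}$ satisfies $\ex\|\beta-b\|^2=o(p)$. It also follows that $\|\dd[\beta]\|^2/p$ is uniformly integrable, so convergence in probability is enough.

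\emph{Autoregressive design.} The inverse covariance of $(x_1,\dots,x_N)$ is the quadratic form
\[
x_1^\top\Gamma^{-1}x_1+\sum_{n<N}\|x_{n+1}-Ax_n\|^2 .
\]
Its trace is $O(p^2)$, because $\Gamma\succeq I$ and $\|A\|_F^2\le\Tr\Gamma$. So the $N\times p$ matrix $S=\Cov(X)^{-1}X$ satisfies $\ex\|S\|_F^2=O(p^3)$.

Integrate $\ex[\ell\,Z^\top Sb]$ by parts, once in $Z$ and once in $X$. By \eqref{der},
\[
\ex\big\langle Zb^\top,\ex[Z\beta^\top|\cD]\big\rangle=\ex\big[u^\top(\|b\|^2Z-Sb)\big].
\]
The same identity holds for $\cD'$, and $\|b\|^2Z-Sb$ is $O(p^{3/2})$ in $L^2$. Subtracting gives $\ex\langle Zb^\top,\dd[Z\beta^\top]\rangle=o(p^2)$. Replacing $b$ by $\beta$ costs $o(p^2)$, so
\[
\ex\|\dd[Z\beta^\top]\|_F^2=o(p^2).
\]
Since $Y$ is $\cD$-measurable, $\dd[(Y\cdot Z)\beta]=\dd[Z\beta^\top]^\top Y$ is $o(p^{3/2})$ in $L^1$. Finally $Y\cdot Z=N+O(\sqrt p)$ in $L^2$. Therefore $\ex\|\dd[\beta]\|=o(\sqrt p)$.

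\emph{Rotationally invariant design.} Take $X=D^{1/2}O$, with $D$ and $O$ included in the data. Fix a large $\kappa$ that is not an atom of the limiting spectral law, and put $\cI=\{i:d_i\le\kappa\}$. Let $v$, $\tilde v$, $a$, $y$ be the restrictions to $\cI$ of $O\beta$, $Ob$, $D^{1/2}Z$, $Y$. Write $a\wedge v=av^\top-va^\top$ and $\hat a=\ex[a|\cD]$.

By \eqref{der}, $\partial_{ij}\ell=(\ex[a\wedge v|\cD]-\hat a\wedge v)_{ij}$ for $i,j\in\cI$. Conditionally on $D$, the identity \eqref{ward} also holds with the factors $\tilde v_i,\tilde v_j$ in place of $v_i,v_j$, by the same proof. Multiply it by $\sqrt{d_i}$ and sum over $i\ne j$ in $\cI$:
\[
\ex\big\langle a\tilde v^\top,\ex[a\wedge v|\cD]\big\rangle=\ex\big[\langle a\tilde v^\top,\hat a\wedge\tilde v\rangle-(|\cI|-1)\,\tilde v\cdot\hat a\big].
\]
The right side is linear in $\hat a$, with a coefficient that is $O(p^{3/2})$ in $L^2$. Subtracting this from the identity for $\cD'$ gives, as before, $\ex\|\dd[a\wedge v]\|_F^2=o(p^2)$.

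Let $\omega=\sum_{i\in\cI}\sqrt{d_i}$. Both $y\cdot a-\omega$ and $\sum_{\cI}Z_iv_i$ are $O(\sqrt p)$ in $L^2$. The variable $\sum_\cI\sqrt{d_i}\,v_i^2-\rho\omega$ is independent of $Z$. It is $o(p)$ in $L^1$, because $O\beta$ has a uniformly distributed direction. Hence
\[
(a\wedge v)^\top y=(y\cdot a)v-(y\cdot v)a=\omega(v-\rho a)+o(p^{3/2})\quad\text{in }L^1 .
\]
Applying $\dd$ gives $\ex[\omega\|\dd[v]\|]=o(p^{3/2})$. Since $\mu\ne\delta_0$, the ratio $\omega/p$ converges in probability to a positive constant. Thus $\ex\|\dd[v]\|^2=o(p)$. The coordinates outside $\cI$ contribute at most $\rho\,\ex(p-|\cI|)\le Cp/\kappa$. Let $\kappa\to\infty$.
\end{proof}

We now prove the theorem. Let $Q=\Gamma$ for the autoregressive design and $Q=I$ otherwise. In both cases $Q\succeq I$ and $\Tr Q=O(p)$. Write $G(t,R_0)=\ex J(R_0+tX^\top X)$.

Choose $h=h_p\downarrow0$ so slowly that two errors are $o(hp)$. One is the error in \eqref{goal} at the given $t$, uniformly over $0\preceq R_0\preceq2Q$. The other is the amount by which $R_p$ fails to attain $\cF(L_t,0)$. Let $R'$ attain $\cF(L_t,2hQ)$, and put
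\[
M^+=M(R_p),\qquad E'=\ex M(hQ+tX^\top X),\qquad M^-=M(2hQ+R').
\]

\paragraph{Step 1: removing the side channel}
The concave functions $G(\cdot,0)/p$ and $G(\cdot,hQ)/p$ both converge to $i$. So their derivatives at $t$ both converge to $i'(t)$. The difference of these derivatives is $\frac1{2p}\ex\|X\dd[\beta]\|^2$, for the side channel $Y_{hQ}$. Lemma~\ref{lem:pred} gives
\[
\|E_p-E'\|_1=\ex\|\dd[\beta]\|^2=o(p).
\]

\paragraph{Step 2: two matrix inequalities}
Let $0\preceq B\preceq Q$. By the monotonicity of $M$, \eqref{goal} and \eqref{compare},
\begin{align*}
\tfrac h2\Tr BE'&\le G(t,hB)-G(t,0)\le\tfrac h2\Tr BM^++o(hp),\\
\tfrac h2\Tr BE'&\ge G(t,2hQ)-G(t,2hQ-hB)\ge\tfrac h2\Tr BM^--o(hp),
\end{align*}
uniformly in $B$. Take the positive parts of $Q^{1/2}(E'-M^+)Q^{1/2}$ and $Q^{1/2}(M^--E')Q^{1/2}$. They produce a matrix $\mathcal E\succeq0$ with
\[
M^--\mathcal E\preceq E'\preceq M^++\mathcal E,\qquad\Tr Q\mathcal E=o(p).
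\]
Therefore $\|M^+-E'\|_1\le\Tr(M^+-M^-)+o(p)$. It remains to show that $\Tr(M^+-M^-)\le o(p)$.

\paragraph{Step 3: strict monotonicity}
Let $\varphi(M)=\partial_tL_t(M)$. The function $t\mapsto L_t(M)$ is concave. Applying \eqref{compare} with $L'=L_{t'}$ shows that every limit point of $\varphi(M^\pm)/p$ is a supergradient of $i$ at $t$. Hence
\begin{equation}\label{phi}
\varphi(M^\pm)=p\,i'(t)+o(p).
\end{equation}

For the autoregressive design, $\varphi(M^+)-\varphi(M^-)=\Tr F(M^+-M^-)$, where
\[
F=\frac c{2\pi}\int_0^\pi\frac{\re f\,d\theta}{(1+ts_{M^+})(1+ts_{M^-})}.
\]
We have $s_{M^\pm}\le\rho s_I$ and $\frac1\pi\int_0^\pi s_I=\Tr\Gamma/p$. So Lemma~\ref{lem:spec} and Jensen's inequality give $C^{-1}(I+A^\top A)^{-1}\preceq F\preceq CQ$. By \eqref{phi}, the matrix $\Delta=M^+-M^-+2\mathcal E\succeq0$ satisfies $\Tr F\Delta=o(p)$.

Let $\Pi$ be the spectral projection of $A^\top A$ on $(\kappa,\infty)$. Its rank is at most $Cp/\kappa$, and $I\preceq C(1+\kappa)F+\Pi$. Since $\Delta\preceq\rho I+2\mathcal E$, we get $\Tr\Delta\le Cp/\kappa+o(p)$. Let $\kappa\to\infty$.

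For the rotationally invariant design, put $m=\Tr M/p$ and $\gamma=\gamma(tm)$. By \eqref{Lprime}, $2t\varphi(M)/p$ equals $\int\frac x{\gamma+x}\mu(dx)$ if $\gamma>0$, and equals $1$ otherwise. This is a continuous nondecreasing function of $m$, and it is strictly increasing as long as it is below $1$. The linear estimator gives
\[
2t\,i'(t)\le\int\frac{tx}{\rho^{-1}+tx}\,\mu(dx)<1 .
\]
So \eqref{phi} forces $\Tr M^+/p$ and $\Tr M^-/p$ to have the same limit.\hfill$\square$

\subsection{Proof of Corollaries~\ref{cor:diag} and \ref{cor:mmse}}

For diagonal $A$ we have $R_q=\operatorname{diag}(r_q(\lambda_j))$, where
\[
r_q(\lambda)=\frac{ct}\pi\int_0^\pi q(\theta)\delta(\theta,\lambda)\,d\theta\le\frac{ct}{1-\lambda^2}.
\]
The functions $I_0(r_q(\cdot))$ are equicontinuous on compact subsets of $(-1,1)$. They are dominated by $\frac12\ln(1+\rho ct/(1-\lambda^2))$, which is uniformly integrable under the empirical laws of the $\lambda_j$. Thus the functional in \eqref{qform} converges, uniformly in $q$, to
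\[
\Phi(t,q)=\int I_0(r_q)\,d\eta+\frac c{2\pi}\int_0^\pi(q-1-\ln q)\,d\theta .
\]
The set $\{0\le q\le1\}$ is weakly compact in $L^2$. On it, the first term is weakly continuous and the second is weakly lower semicontinuous. So $i(t)=\lim i_p=\min_q\Phi(t,q)$.

To $(r,m)\in\mathcal C$ associate $q=(1+t\int\delta\,m\,d\eta)^{-1}$. Then $r=r_q$ and $i_{\rm RS}[r,m]=\Phi(t,q)$. Conversely, let $q$ minimize $\Phi$ and put $m=m_0(r_q)$. By the concavity of $I_0$, $q$ also minimizes
\[
q'\mapsto\frac12\int r_{q'}m\,d\eta+\frac c{2\pi}\int_0^\pi(q'-1-\ln q')\,d\theta .
\]
The only minimizer of this functional is $(1+t\int\delta\,m\,d\eta)^{-1}$, so $(r_q,m)\in\mathcal C$. The minimizers of the two problems are therefore in bijection. This proves Corollary~\ref{cor:diag}.

Suppose that $i$ is differentiable at $t$, and let $q$ be a minimizer. Theorem~\ref{th:mmse} applies to $R_p=R_q$. The trace norm dominates the sum of the absolute values of the diagonal entries, so the limits in Corollary~\ref{cor:mmse}(a) follow. They determine $\tilde m$ $\eta$-almost everywhere, and hence they determine $q$. So the minimizer is unique.

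Conversely, $\partial_t\Phi=\frac1{2t}\int r_qm_0(r_q)\,d\eta$ is jointly continuous in $(t,q)$. If the minimizer at $t$ is unique, the minimizers at $t'\to t$ converge weakly to it. The envelope theorem then shows that $i$ is differentiable at $t$. This proves (a).

For (b), Theorem~\ref{th:mmse} gives the limit and the uniqueness at every point of differentiability. By \eqref{test} and the strict concavity of $I_0$,
\[
i(t)=\min_{r\ge0}\{I_0(r)-\tfrac12rm_0(r)+L_\mu(tm_0(r))\},
\]
with the same minimizers as in \eqref{rot}. They lie in $[0,t\int x\,\mu(dx)]$, so uniqueness again implies differentiability.\hfill$\square$

\appendices

\section{Concentration of the free energy}\label{apx:conc}

We use the bound $\|F-\ex F\|_{L^k}\le C\sqrt k$, $k\ge1$. It holds for $1$-Lipschitz functions of a standard Gaussian vector or of a Haar matrix in $SO(p)$. It also holds for convex $1$-Lipschitz functions of independent variables in $[-1,1]$. See \cite{Ledoux} for all three cases.

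\begin{lemma}\label{lem:conc}
Let $P_0$ be regular, and let the design and $H$ be as in Lemma~\ref{lem:overlap}. Let $F$ be minus the logarithm of the conditional density of $H\beta+Z$ given the design, evaluated at the observation. Then $\|F-\ex F\|_{L^k}\le C\sqrt{kp}$ for $1\le k\le p$. The constant does not depend on $\|H\|$.
\end{lemma}

\begin{proof}
The conditional mean of $F$ given the design is $J[H]$ plus a constant. By Lemma~\ref{lem:cont}(i), it is a $C\sqrt p$-Lipschitz function of the design. So it suffices to treat a fixed $H$.

Write $\beta=b+\epsilon g$, where $b$ has bounded i.i.d.\ entries and $g$ is an independent standard Gaussian vector. Multiplying the observation by $(I+\epsilon^2HH^\top)^{-1/2}$ turns it into $y=\tilde Hb+Z'$, where $Z'$ is standard Gaussian and $\|\tilde H\|\le1/\epsilon$. Up to an additive constant,
\[
F=\tfrac12\|y\|^2-\ln\ex_{b'}\exp\big(y\cdot\tilde Hb'-\tfrac12\|\tilde Hb'\|^2\big),
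\]
with $b'$ an independent copy of $b$. As functions of $(b,Z')$, the logarithm is convex and $C\sqrt p$-Lipschitz, and $\|y\|$ is convex and $C$-Lipschitz. Apply the bounds above first in $Z'$ and then in $b$. The fluctuations in $L^k$ are at most $C\sqrt{kp}$ and $C\sqrt k$ respectively. Since $\ex\|y\|\le C\sqrt p$, those of $\|y\|^2$ are at most $C(\sqrt{kp}+k)$.
\end{proof}

\section{Non-Gaussian innovations}\label{apx:univ}

We show that, under \eqref{H} and for a regular prior, $\ex J(R_0+tX^\top X)$ changes by $o(p)$ when the innovations are replaced by Gaussian ones. We use Lindeberg's method and take $t=1$ to simplify the notation.

Recall that $x_n=\sum_{k\ge0}A^k\xi_{n-1-k}$. By Lemmas~\ref{lem:cont} and \ref{lem:spec}, we can make three approximations:
\begin{itemize}
\item replace $X$ by $X\Pi$, at cost $Cp/\sqrt\kappa$;
\item drop the lags $k>k_0$, at cost $C\kappa p/\sqrt{k_0}$;
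\item replace the innovations by bounded ones with the same two moments at $L^2$ distance $\epsilon$, at cost $C\epsilon p$.
\end{itemize}
Then $X=\sum_a\xi_aB_a$ is a sum over $O(p^2)$ independent scalar innovations. The matrices $\Pi A^k$ are Fourier coefficients of $\Pi(I-e^{i\theta}A)^{-1}$, so their norms are at most $2\kappa$. Hence $\|B_a\|_1\le2\kappa(k_0+1)/\sqrt p$.

For deterministic $X$ and $B$, consider $\psi(y)=J(R_0+(X+yB)^\top(X+yB))$. Up to a constant this is $-\ex\ell$ for the design $X+yB$. Let $\beta'$ be a posterior sample and $Z'=Y-(X+yB)\beta'$. Differentiating three times gives
\[
|\psi'''(y)|\le C\,\ex\big[|Z'^\top B(\beta-\beta')|^3+\|B(\beta-\beta')\|^3\big].
\]
By Bayes' rule, $(Z',\beta')$ has the law of $(Z,\beta)$. The projections of these vectors on a unit vector have bounded sixth moments. The singular value decomposition of $B$ and H\"older's inequality therefore give $|\psi'''|\le C\|B\|_1^3$, uniformly in $X$ and $y$. Replacing the $\xi_a$ by Gaussians one at a time costs $O(p^2\cdot p^{-3/2})=o(p)$. Finally let $\epsilon\to0$ and $k_0\to\infty$, and then $\kappa\to\infty$.

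\end{document}
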